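\documentclass[12pt,leqno]{article}

\usepackage[british]{babel}
\usepackage[tbtags]{amsmath}
\usepackage{amssymb,amsthm,booktabs,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}
\numberwithin{table}{section}

\newcommand{\SU}{\textsl{SU}}
\newcommand{\Un}{\textsl{U}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\un}{\mathfrak{u}}
\newcommand{\inp}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\re}{Re}
\newcommand{\real}[1]{\lbrack\!\lbrack #1 \rbrack\!\rbrack}
\newcommand{\Nt}{\widetilde\nabla}
\newcommand{\Nb}{\overline\nabla}
\newcommand{\Ieta}{\hat\eta}
\newcommand{\FCur}{\mathcal R}
\newcommand{\Kah}{\mathcal K}
\newcommand{\Kc}[1]{\mathcal K_{#1}}
\newcommand{\Cc}[1]{\mathcal C_{#1}}
\newcommand{\Wc}[1]{\mathcal W_{#1}}
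\newcommand{\T}{$\checkmark$}
\newcommand{\Td}{$\checkmark^\dagger$}
\newcommand{\Ts}{$\checkmark^*$}

\begin{document}
\title{Curvature Tables for Special Almost Hermitian Manifolds: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize\noindent
\textbf{Abstract.} We give a short proof of the theorem of Mart\'\i n Cabrera
and Swann that lists which components of the intrinsic torsion of an
$\SU(n)$-structure, $n\geqslant4$, contribute to which components of the
curvature.  Each irreducible component is replaced by one scalar in a unitary
frame, so a column of the tables becomes the list of terms of one formula.
The columns previously quoted from Falcitelli, Farinola \& Salamon are proved
in the same way.  The formul\ae\ also yield the six-dimensional tables, with
two entries corrected.\par}

\section{Introduction}

In~\cite{FFS}, Falcitelli, Farinola and Salamon compared two decompositions
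attached to an almost Hermitian manifold: that of the curvature~$R$, due to
Tricerri and Vanhecke~\cite{TV}, and that of the intrinsic torsion
$\xi=\xi_1+\dots+\xi_4$, due to Gray and Hervella~\cite{GH}.  They tabulated
the components of~$R$ in which the derivatives and products of the~$\xi_i$
appear.

Mart\'\i n Cabrera and Swann~\cite{MS} added a complex volume form, which
brings the whole of the Ricci and $*$-Ricci curvatures within reach.  Their
main result \cite[Theorems 4.1 and~4.2]{MS} consists of two tables, valid in
dimensions $2n\geqslant8$.  They apply the Ricci identity to the K\"ahler form
and to the volume form, and derive a series of real formul\ae.  The entries
are then found from symmetries and decompositions of tensor products, whose
details are omitted.  Three columns are taken from~\cite{FFS}.

Here we prove both tables in full, including those three columns.  The point
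is that an equivariant map into an irreducible module vanishes as soon as one
non-zero linear functional vanishes on its image.  For instance, the
component~$\Cc5$ may be replaced by the entry $R_{1212}$ in a unitary frame.
Writing out this entry takes one line, and the terms in that line are the
ticks of the column.  No projection onto a curvature module is computed and
no tensor product is decomposed.  Apart from standard facts on connections
and weights, we use only the decompositions of \cite{GH} and~\cite{TV}, which
are needed to state the result.

The identities of Lemma~\ref{lem:real} are known \cite{FFS,MS}, and obtaining
them by splitting the curvature along $\su(n)$ and its complement is a
standard device.  See Fadel et al.\ \cite[Proposition~2.15]{FFLMS} for a
recent account of the Ricci formul\ae, and Bedulli and Vezzoni~\cite{BV} for
$n=3$.  Curvature computations in unitary frames are classical; they are used
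systematically by Kirichenko and his school, e.g.~\cite{KRS}, and by
Yu~\cite{Yu}.  The closest precedent for our method that we know is the work
of Conti and Rossi \cite[Lemma~8]{CR}, who use the same splitting, together
with highest weight vectors, to fix the coefficients of a Ricci formula in
parahermitian geometry.  What we add is the reduction of every column of the
tables to a single scalar.

Notation is fixed in \S\ref{sec:prelim} and the curvature formul\ae\ are
derived in \S\ref{sec:formulae}.  The theorem is stated and proved in
\S\ref{sec:high}.  As a supplement, \S\ref{sec:six} reads off the
six-dimensional case.  The separate four-dimensional tables of~\cite{MS} are
not treated.

\section{Preliminaries}
\label{sec:prelim}

Let $(M,I,\inp\cdot\cdot)$ be a special almost Hermitian manifold of dimension
$2n\geqslant6$, so $M$ carries an $\SU(n)$-structure.  We keep the conventions
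of~\cite{MS}.  Thus $\nabla$ is the Levi-Civita connection,
$R_{X,Y}=\nabla_{[X,Y]}-[\nabla_X,\nabla_Y]$,
$R(X,Y,Z,W)=\inp{R_{X,Y}Z}W$ and
\begin{equation*}
  \Ric(X,Y)=R(X,e_j,Y,e_j),\qquad \Ric^*(X,Y)=R(X,e_j,IY,Ie_j),
\end{equation*}
summed over an orthonormal basis.  The minimal $\Un(n)$- and
$\SU(n)$-connections are $\Nt=\nabla+\xi$ and $\Nb=\Nt+\eta$.  Here
$\xi_X\in\un(n)^\perp$ is skew-symmetric and anticommutes with~$I$, and
$\eta_X=\Ieta(X)I$ for a one-form~$\Ieta$.

Extend all tensors complex linearly, and choose a frame $u_1,\dots,u_n$ with
$Iu_a=iu_a$ and $\inp{u_a}{\bar u_b}=\delta_{ab}$.  An index $a$ or~$\bar a$
on a curvature tensor or a bilinear form stands for the argument $u_a$
or~$\bar u_a$.  \emph{The indices $r$ and~$s$ are always summed from $1$
to~$n$.}  In particular,
$e_j\otimes e_j=u_r\otimes\bar u_r+\bar u_r\otimes u_r$.  The torsion~$\xi$ is
given by two arrays, each skew in its last two indices:
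\begin{equation}
  \label{eq:AB}
  \xi_{u_a}u_b=A_{abr}\bar u_r,\qquad \xi_{\bar u_a}u_b=B_{abr}\bar u_r.
\end{equation}
The Gray-Hervella components $\xi_i\in\Wc i$, $i=1,\dots,4$, correspond in
this order to $\alpha,\beta,\gamma,t$, where
\begin{equation*}
  A=\alpha+\beta,\qquad
  B_{abc}=\gamma_{abc}+\delta_{ab}t_c-\delta_{ac}t_b,
\end{equation*}
$\alpha$ is totally skew, $\beta_{abc}+\beta_{bca}+\beta_{cab}=0$ and
$\gamma_{rrc}=0$.  Putting $N=2\alpha-\beta$, we have
\begin{equation}
  \label{eq:N}
  A_{abc}-A_{bac}=N_{cab},\qquad B_{rrc}=(n-1)t_c.
\end{equation}
We write $D_aA_{bcd}$, $D_{\bar a}t_c$, etc., for the components of~$\Nt\xi$.

Let $\FCur$ be the space of algebraic curvature tensors and let $\Kah$ be the
kernel of the projection
$\pi_1\colon\FCur\to\Lambda^2T^*M\otimes\un(n)^\perp$.  By~\cite{TV}, in the
notation of~\cite{FFS}, there are decompositions into irreducible
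$\Un(n)$-modules
\begin{equation*}
  \Kah=\Cc3+\Kc1+\Kc2,\qquad
  \Kah^\perp=\Kc{-1}+\Kc{-2}+\Cc4+\Cc5+\Cc6+\Cc7+\Cc8,
\end{equation*}
with $\Cc4$ absent for $n=3$, which have the following properties.  The
subscripts $H$ and $AH$ denote the parts of a bilinear form that are invariant
and anti-invariant under~$I$.
\begin{itemize}
\item The components in $\Kc1,\Kc2$ correspond to the trace and trace-free
  parts of $(3\Ric^*+\Ric)_H$, and those in $\Kc{-1},\Kc{-2}$ to the same
  parts of $(\Ric^*-\Ric)_H$.  These parts lie in $\mathbb R$ and
  $[\lambda^{1,1}_0]$.
\item The components in $\Cc6$ and $\Cc8$ correspond to the skew form
  $\Ric^*_{AH}\in\real{\lambda^{2,0}}$ and the symmetric form
  $\Ric_{AH}\in\real{\sigma^{2,0}}$.
\item The complex modules with dominant weights $(2,2,0,\dots,0)$,
  $(2,1,0,\dots,0,-1)$ and $(1,1,0,\dots,0,-1,-1)$ occur in the
  complexifications of $\Cc5$, $\Cc7$ and $\Cc4$ respectively, and of no other
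  summand.
\end{itemize}
Finally, $\pi_2\colon\Lambda^2T^*M\otimes\un(n)^\perp\to\Kah^\perp$ denotes
any equivariant linear map such that $\pi_2\circ\pi_1$ is the orthogonal
projection $\FCur\to\Kah^\perp$.  One exists because $\ker\pi_1=\Kah$.  Our
results hold for every choice, and so for that of~\cite{FFS}.

\section{Curvature formul\ae}
\label{sec:formulae}

All the columns of the tables come from the four expressions
\begin{gather*}
  P(X,Y,Z,W)=\inp{(\Nt_X\xi)_YZ-(\Nt_Y\xi)_XZ+\xi_{\xi_XY-\xi_YX}Z}W,\\
  \rho(X,Y)=n\,d\Ieta(X,IY)-\inp{\xi_Xe_j}{\xi_{IY}Ie_j},\\
  \kappa(X,Y)=P(X,e_j,Y,e_j),\qquad
  \tau(X,Y)=\tfrac12P(e_j,Ie_j,IX,Y).
\end{gather*}

\begin{lemma}
  \label{lem:real}
  On a special almost Hermitian manifold,
  \begin{equation*}
    \pi_1(R)=P,\qquad \Ric^*=\rho,\qquad \Ric-\Ric^*=2\kappa,\qquad
    \Ric^*_{AH}=\tau.
  \end{equation*}
\end{lemma}

\begin{proof}
  Passing from $\Nb$ to $\Nt=\Nb-\eta$ and then to $\nabla=\Nt-\xi$ gives
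  \begin{equation*}
    R_{X,Y}=\overline R_{X,Y}+d\Ieta(X,Y)I-[\xi_X,\xi_Y]+P(X,Y,\cdot,\cdot).
  \end{equation*}
  The last term lies in $\un(n)^\perp$ and the others in~$\un(n)$, so
  $\pi_1(R)=P$.  As $\overline R_{X,Y}\in\su(n)$, taking the complex trace
  with $Y=u_c$ gives
  \begin{equation}
    \label{eq:trace}
    R_{Xcr\bar r}=in\,d\Ieta_{Xc}+\inp{\xi_X\bar u_r}{\xi_{u_c}u_r}
    -\inp{\xi_Xu_r}{\xi_{u_c}\bar u_r}=\rho_{Xc}.
  \end{equation}
  By the definitions and the first Bianchi identity,
  \begin{equation*}
    \Ric_{Xc}=R_{Xrc\bar r}+R_{X\bar rcr},\qquad
    \Ric^*_{Xc}=R_{Xrc\bar r}-R_{X\bar rcr}=R_{Xcr\bar r}.
  \end{equation*}
  Hence $\Ric^*=\rho$ and
  $(\Ric-\Ric^*)_{Xc}=2P_{X\bar rcr}=2\kappa_{Xc}$.  Lastly, $\tau$ is
  anti-invariant under~$I$ and
  $\tau_{bc}=P_{r\bar rbc}=R_{bcr\bar r}=\Ric^*_{bc}$.
\end{proof}

\begin{remark}
  These are the expressions used in~\cite{MS}.  Equations (2.2), (3.6), (3.7),
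  (3.11) and (3.12) there are $P$, $\rho$, $\rho+2\kappa$,
  $(4\rho+2\kappa)_H$ and~$\tau$, while (3.3)--(3.5) are multiples of parts
  of~$\kappa$.  We find the opposite sign for the terms in $d\Ieta$, and for
  the quadratic terms of their~(3.4).  Neither sign affects any tick.
\end{remark}

\begin{lemma}
  \label{lem:complex}
  In a unitary frame,
  \begin{align*}
    P_{abcd}&=D_aA_{bcd}-D_bA_{acd}+N_{rab}B_{rcd},\\
    P_{\bar abcd}&=D_{\bar a}A_{bcd}-D_bB_{acd}+B_{abr}B_{rcd}
      -\bar B_{bar}A_{rcd},\\
    P_{\bar a\bar bcd}&=D_{\bar a}B_{bcd}-D_{\bar b}B_{acd}
      +\bar N_{rab}A_{rcd},\\
    \rho_{bc}&=in\,d\Ieta_{bc}+\bar B_{brs}A_{crs}-\bar B_{crs}A_{brs},\\
    \rho_{\bar ac}&=in\,d\Ieta_{\bar ac}+\bar A_{ars}A_{crs}
      -B_{ars}\bar B_{crs},\\
    \kappa_{bc}&=-D_{\bar r}A_{bcr}-(n-1)(D_bt_c+t_bt_c)
      +\gamma_{rbs}\gamma_{src}+\tfrac12\bar B_{brs}N_{crs},\\
    \kappa_{\bar ac}&=-D_{\bar r}\gamma_{acr}-(n-2)D_{\bar a}t_c
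      -\delta_{ac}D_{\bar r}t_r+\bar N_{sar}A_{scr}.
  \end{align*}
\end{lemma}

\begin{proof}
  For the first five, insert \eqref{eq:AB}, \eqref{eq:N} and their conjugates
  in the definition of~$P$ and in~\eqref{eq:trace}.  The last two are the
  contractions $P_{\bar rbrc}$ and $P_{\bar a\bar rcr}$, simplified
  by~\eqref{eq:N} and
  $B_{rbs}B_{src}=\gamma_{rbs}\gamma_{src}-(n-1)t_bt_c$.  In this product the
  two mixed terms $\pm t_r\gamma_{rbc}$ cancel.
\end{proof}

The three modules that are not detected by Ricci tensors are detected by
single entries of~$R$.

\begin{lemma}
  \label{lem:entry}
  The functionals $S_{1212}$, $S_{\bar3112}$ and, for $n\geqslant4$,
  $S_{\bar3\bar412}$ of $S\in\FCur$ are non-zero on $\Cc5$, $\Cc7$ and $\Cc4$
  respectively, and vanish on all other summands.  There is a constant~$z$
  such that, for every $\Phi\in\Lambda^2T^*M\otimes\un(n)^\perp$,
  \begin{gather*}
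    (\pi_2\Phi)_{1212}=\Phi_{1212},\qquad
    (\pi_2\Phi)_{\bar3112}=\Phi_{\bar3112},\\
    (\pi_2\Phi)_{\bar3\bar412}
    =z\,\Phi_{\bar3\bar412}+(1-z)\,\Phi_{12\bar3\bar4}.
  \end{gather*}
\end{lemma}

\begin{proof}
  Order the frame so that $u_1,u_2$ come first and $u_3$ last, preceded
  by~$u_4$ if $n\geqslant4$.  Then $u_1\wedge u_2$, $\bar u_3\wedge u_1$ and
  $\bar u_3\wedge\bar u_4$ are highest weight vectors.  So are their tensor
  products with $u_1\wedge u_2$, which have the three weights listed in
  \S\ref{sec:prelim}.  By Schur's Lemma, each functional vanishes on all
  summands but the stated one.  None is zero on~$\FCur$: take
  $S=k(X,Z)k(Y,W)-k(X,W)k(Y,Z)$ with $k$ a generic symmetric form.

  By equivariance under the diagonal torus, an entry of $\pi_2\Phi$ is a
  linear combination of entries of~$\Phi$ of the same weight.  In our three
  cases these have the same four indices, and the last two must be both barred
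  or both unbarred.  Up to sign, only the displayed entries qualify.  Taking
  $\Phi=\pi_1(S)$ shows that in each case the coefficients add up to~$1$.
\end{proof}

\section{High dimensions}
\label{sec:high}

As in \cite{FFS,MS}, the tables describe the formul\ae\ themselves.  One
regards $d\Ieta\in\Lambda^2T^*M$, $\Nt\xi_i\in T^*M\otimes\Wc i$ and
$\xi_i\in\Wc i$ as independent variables.  A tensor \emph{contributes} to a
component if the corresponding linear, quadratic or bilinear part of that
component is not identically zero.  Now $\Nt\xi_i=\Nb\xi_i-\eta\xi_i$.  The
tensors $\eta\xi_i$ span $T^*M\otimes\Wc i$, because $I\in\un(n)$ acts on $A$
and~$B$ as multiplication by $-3i$ and~$-i$.  So each of $\Nb\xi_i$ and
$\eta\xi_i$ contributes exactly when $\Nt\xi_i$ does.

\begin{theorem}[Mart\'\i n Cabrera and Swann {\cite[Theorems 4.1, 4.2]{MS}}]
  \label{thm:main}
  On a special almost Hermitian manifold of dimension $2n\geqslant8$, compute
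  the components of $\Ric^*$, $\Ric$ and~$R$ from the expressions heading the
  columns of Tables \ref{tab:Ric} and~\ref{tab:Cur}.  Then the contributions
  of $d\Ieta$, $\Nb\xi_i$, $\eta\xi_i$ and $\xi_i\odot\xi_j$ are precisely
  those that are ticked.
\end{theorem}

\begin{table}[tp]
  \centering
  \begin{tabular}{lcccccc}
    \toprule
    &\multicolumn{3}{c}{$\Ric^*=\rho$}
    &\multicolumn{3}{c}{$\Ric=\rho+2\kappa$}\\
    \cmidrule(lr){2-4}\cmidrule(lr){5-7}
    &$\mathbb R$&$[\lambda^{1,1}_0]$&$\real{\lambda^{2,0}}$
    &$\mathbb R$&$[\lambda^{1,1}_0]$&$\real{\sigma^{2,0}}$\\
    \midrule
    $d\Ieta$                &\T&\T &\T &\T&\T &  \\
    \midrule
    $\Nb\xi_1$, $\eta\xi_1$ &  &   &   &  &   &  \\
    $\Nb\xi_2$, $\eta\xi_2$ &  &   &   &  &   &\T\\
    $\Nb\xi_3$, $\eta\xi_3$ &  &   &   &  &\T &  \\
    $\Nb\xi_4$, $\eta\xi_4$ &  &   &   &\T&\T &\T\\
    \midrule
    $\xi_1\otimes\xi_1$     &\T&\Td&   &\T&\Td&  \\
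    $\xi_2\otimes\xi_2$     &\T&\T &   &\T&\T &  \\
    $\xi_3\otimes\xi_3$     &\T&\T &   &\T&\T &\T\\
    $\xi_4\otimes\xi_4$     &\T&\T &   &\T&\T &\T\\
    \midrule
    $\xi_1\odot\xi_2$       &  &\T &   &  &\T &  \\
    $\xi_1\odot\xi_3$       &  &   &\Td&  &   &\T\\
    $\xi_1\odot\xi_4$       &  &   &\T &  &   &  \\
    $\xi_2\odot\xi_3$       &  &   &\T &  &   &\T\\
    $\xi_2\odot\xi_4$       &  &   &\T &  &   &\T\\
    $\xi_3\odot\xi_4$       &  &\T &   &  &\T &  \\
    \bottomrule
  \end{tabular}
  \caption{Contributions to $\Ric^*$ and $\Ric$, $2n\geqslant8$.  The daggers
  matter only in \S\ref{sec:six}.}
  \label{tab:Ric}
\end{table}

\begin{table}[tp]
  \centering
  \begin{tabular}{lcccccccccc}
    \toprule
    &\multicolumn{2}{c}{$4\rho+2\kappa$}&\multicolumn{3}{c}{$-2\kappa$}
    &$\tau$&$2\kappa$&\multicolumn{3}{c}{$\pi_2P$}\\
    \cmidrule(lr){2-3}\cmidrule(lr){4-6}\cmidrule(lr){7-7}
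    \cmidrule(lr){8-8}\cmidrule(lr){9-11}
    &$\Kc1$&$\Kc2$&$\Kc{-1}$&$\Kc{-2}$&$\Cc6$&$\Cc6$&$\Cc8$
    &$\Cc4$&$\Cc5$&$\Cc7$\\
    \midrule
    $d\Ieta$                &\T&\T &  &   &   &  &  &   &  &   \\
    \midrule
    $\Nb\xi_1$, $\eta\xi_1$ &  &   &  &   &\T &\T&  &   &  &   \\
    $\Nb\xi_2$, $\eta\xi_2$ &  &   &  &   &\T &\T&\T&   &\T&\T \\
    $\Nb\xi_3$, $\eta\xi_3$ &  &\T &  &\T &   &\T&  &\T &  &\T \\
    $\Nb\xi_4$, $\eta\xi_4$ &\T&\T &\T&\T &\T &\T&\T&   &  &   \\
    \midrule
    $\xi_1\otimes\xi_1$     &\T&\Td&\T&\Td&   &  &  &\Ts&  &   \\
    $\xi_2\otimes\xi_2$     &\T&\T &\T&\T &   &  &  &\T &  &   \\
    $\xi_3\otimes\xi_3$     &\T&\T &  &   &   &  &\T&   &  &\Td\\
    $\xi_4\otimes\xi_4$     &\T&\T &  &   &   &  &\T&   &  &   \\
    \midrule
    $\xi_1\odot\xi_2$       &  &\T &  &\T &   &  &  &\T &  &   \\
    $\xi_1\odot\xi_3$       &  &   &  &   &\Td&  &\T&   &\T&\Td\\
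    $\xi_1\odot\xi_4$       &  &   &  &   &\T &\T&  &   &  &   \\
    $\xi_2\odot\xi_3$       &  &   &  &   &\T &  &\T&   &\T&\T \\
    $\xi_2\odot\xi_4$       &  &   &  &   &\T &\T&\T&   &\T&\T \\
    $\xi_3\odot\xi_4$       &  &\T &  &   &   &\T&  &   &  &\T \\
    \bottomrule
  \end{tabular}
  \caption{Contributions to $R$, $2n\geqslant8$.  The starred tick is omitted
  for $2n=8$.}
  \label{tab:Cur}
\end{table}

\begin{proof}
  Each place in the tables represents a $\Un(n)$-equivariant map into an
  irreducible module.  The image of the map spans a submodule.  So the map is
  zero if and only if its composition with one chosen non-zero functional is
  zero.  We choose a functional for each column and expand it by
  Lemma~\ref{lem:complex}, using
  $\bar B_{brs}F_{crs}=\bar\gamma_{brs}F_{crs}+2\bar t_rF_{cbr}$ for any~$F$
  that is skew in its last two indices.

  \smallskip\noindent\emph{The Hermitian columns.}  Eight columns concern the
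  trace and the trace-free part of the symmetric Hermitian part~$h$ of
  $p\rho+q\kappa$, where $(p,q)$ is $(1,0)$, $(1,2)$, $(4,2)$ or $(0,-2)$.
  We use $h_{\bar rr}$ and~$h_{\bar21}$.  By~\eqref{eq:N},
  $\bar\alpha_{sar}\beta_{scr}=-\frac12\bar\alpha_{ars}\beta_{crs}$.  Writing
  $|\cdot|^2$ for the sum of the squared moduli of all components, we get
  \begin{align*}
    h_{\bar rr}={}&p\bigl(in\,d\Ieta_{\bar rr}-|\gamma|^2-2(n-1)|t|^2\bigr)
      -2q(n-1)\re D_{\bar r}t_r\\
      &+(p+2q)|\alpha|^2+(p-q)|\beta|^2,\\
    h_{\bar21}={}&p\bigl(in\,d\Ieta_{\bar21}-\gamma_{2rs}\bar\gamma_{1rs}
      -2\bar t_r\gamma_{21r}-2t_r\bar\gamma_{12r}+2t_1\bar t_2\bigr)\\
      &-\tfrac q2\bigl(D_{\bar r}\gamma_{21r}+D_r\bar\gamma_{12r}
      +(n-2)(D_{\bar2}t_1+D_1\bar t_2)\bigr)\\
      &+(p+2q)\bar\alpha_{2rs}\alpha_{1rs}
      +(p-\tfrac q4)(\bar\alpha_{2rs}\beta_{1rs}+\bar\beta_{2rs}\alpha_{1rs})\\
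      &+p\bar\beta_{2rs}\beta_{1rs}-q\bar\beta_{r2s}\beta_{r1s}.
  \end{align*}
  None of $p+2q$, $p-q$, $p-\frac q4$ vanishes for the four pairs $(p,q)$.

  \smallskip\noindent\emph{The anti-Hermitian columns.}  For
  $\real{\lambda^{2,0}}$ and the two columns~$\Cc6$ we use the skew part of
  the entry~$12$.  For $\real{\sigma^{2,0}}$ and~$\Cc8$ we use the entry~$11$,
  noting that $\rho_{11}=0$:
  \begin{align*}
    \rho_{12}={}&in\,d\Ieta_{12}+\bar\gamma_{1rs}A_{2rs}
      -\bar\gamma_{2rs}A_{1rs}-2\bar t_rN_{r12},\\
    \kappa_{21}-\kappa_{12}={}&D_{\bar r}N_{r12}+(n-1)(D_1t_2-D_2t_1)\\
      &-\tfrac12(\bar\gamma_{1rs}N_{2rs}-\bar\gamma_{2rs}N_{1rs})
      +\bar t_r(4\alpha_{r12}+\beta_{r12}),\\
    \tau_{12}={}&-D_{\bar r}A_{r12}+D_r\gamma_{r12}+D_1t_2-D_2t_1
      +(n-1)(\bar t_rA_{r12}-t_r\gamma_{r12}),\\
    \kappa_{11}={}&-D_{\bar r}\beta_{11r}-(n-1)(D_1t_1+t_1^2)
      +\gamma_{r1s}\gamma_{sr1}+\tfrac12\bar\gamma_{1rs}N_{1rs}
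      -\bar t_r\beta_{11r}.
  \end{align*}

  \noindent\emph{The columns $\Cc5$, $\Cc7$ and~$\Cc4$.}  By
  Lemma~\ref{lem:entry}, with
  $P_{12\bar3\bar4}=\overline{P_{\bar1\bar234}}$, we may use
  \begin{align*}
    P_{1212}={}&D_1\beta_{212}-D_2\beta_{112}+\gamma_{r12}N_{r12}
      +t_1\beta_{212}-t_2\beta_{112},\\
    P_{\bar3112}={}&D_{\bar3}\beta_{112}-D_1\gamma_{312}
      +\gamma_{31r}\gamma_{r12}-2t_1\gamma_{312}
      -\bar\gamma_{13r}A_{r12}+\bar t_3\beta_{112},\\
    (\pi_2P)_{\bar3\bar412}={}&z(D_{\bar3}\gamma_{412}-D_{\bar4}\gamma_{312})
      +(1-z)(D_1\bar\gamma_{234}-D_2\bar\gamma_{134})\\
      &+2\bar\alpha_{r34}\alpha_{r12}-\bar\beta_{r34}\beta_{r12}
      +(3z-1)\bar\alpha_{r34}\beta_{r12}+(2-3z)\bar\beta_{r34}\alpha_{r12}.
  \end{align*}
  The coefficients $z$, $1-z$ cannot both vanish, nor can $3z-1$, $2-3z$.

  \smallskip
  Recall that $A=\alpha+\beta$ and $N=2\alpha-\beta$.  The types of term
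  appearing in these nine formul\ae\ are then exactly the ticked rows.  This
  proves all the blanks.  When $n=4$ it also removes the starred tick, since
  $\bar\alpha_{r34}\alpha_{r12}$ requires $r\geqslant5$.

  It remains to see that no other displayed sum is identically zero.  The
  components
  \begin{equation*}
    t_a,\qquad \beta_{aab},\qquad \alpha_{abc},\qquad \gamma_{abc}
    \qquad(\text{$a,b,c$ distinct})
  \end{equation*}
  obey no relation other than skew-symmetry.  Thus each of them, and each of
  their conjugates, is an independent variable in our polynomials.  Moreover,
  no $\beta_{abc}$ or $\gamma_{abc}$ with $b\ne c$ vanishes identically.  The
  terms containing $d\Ieta$, $D$ or~$t$ are therefore non-zero, since
  different directions of differentiation and different components of~$t$ are
  independent.  So are the squared norms.  For each remaining sum, here is a
  variable~$x$ with non-zero partial derivative; $F$ stands for either
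  $\alpha$ or~$\beta$.
  \begin{equation*}
    \begin{array}{lll@{\qquad}lll}
      \toprule
      \text{sum}&x&\partial/\partial x&\text{sum}&x&\partial/\partial x\\
      \midrule
      \gamma_{2rs}\bar\gamma_{1rs}&\gamma_{213}&2\bar\gamma_{113}&
      \bar\alpha_{2rs}\alpha_{1rs}&\alpha_{134}&2\bar\alpha_{234}\\
      \bar\alpha_{2rs}\beta_{1rs}&\beta_{113}&2\bar\alpha_{213}&
      \bar\gamma_{1rs}\alpha_{2rs}-\bar\gamma_{2rs}\alpha_{1rs}&
        \bar\gamma_{134}&2\alpha_{234}\\
      \bar\gamma_{1rs}\beta_{2rs}-\bar\gamma_{2rs}\beta_{1rs}&
        \bar\gamma_{123}&2\beta_{223}&
      \gamma_{31r}\gamma_{r12}&\gamma_{314}&\gamma_{412}\\
      \gamma_{r1s}\gamma_{sr1}&\gamma_{213}&2\gamma_{321}&
      \bar\gamma_{13r}\alpha_{r12}&\bar\gamma_{134}&\alpha_{412}\\
      \bar\gamma_{1rs}F_{1rs}&\bar\gamma_{123}&2F_{123}&
      \bar F_{r34}\beta_{r12}&\beta_{112}&\bar F_{134}\\
      \gamma_{r12}F_{r12}&\gamma_{312}&F_{312}&
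      \bar\beta_{r34}\alpha_{r12}&\alpha_{312}&\bar\beta_{334}\\
      \bar\gamma_{13r}\beta_{r12}&\bar\gamma_{132}&\beta_{212}&
      \bar\alpha_{r34}\alpha_{r12}&\alpha_{512}&\bar\alpha_{534}\\
      \bottomrule
    \end{array}
  \end{equation*}
  Finally, the last line of $h_{\bar21}$ has derivative
  $2p\bar\beta_{213}-q\bar\beta_{123}$ with respect to~$\beta_{113}$.  This is
  non-zero, as the cyclic identity leaves $\beta_{213}$ and $\beta_{123}$
  independent.
\end{proof}

\begin{remark}
  On a manifold, $\kappa_{21}-\kappa_{12}$ and $\tau_{12}$ both equal
  $\Ric^*_{12}$.  Equating the two formul\ae\ above gives the identity
  \cite[(6.1)]{MS}, obtained there from $d^2\omega=0$ for the K\"ahler
  form~$\omega$.  This accounts for the difference between the two
  columns~$\Cc6$.
\end{remark}

\section{Six dimensions}
\label{sec:six}

For $n=3$, write $A_{abc}=L_{ar}\varepsilon_{rbc}$.  The scalar part of the
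matrix~$L$ gives~$\alpha$ and its trace-free part gives~$\beta$.  Under
$\SU(3)$ one has $\Wc i=\Wc i^++\Wc i^-$ for $i=1,2$, see~\cite{CS,MS}.  In a
suitable frame, $L=x+iy+H+K$, where $x,y\in\mathbb R$ give $\xi_1^+,\xi_1^-$,
and the trace-free Hermitian and skew-Hermitian matrices $H,K$ give
$\xi_2^+,\xi_2^-$.

\begin{theorem}
  \label{thm:six}
  In dimension six, Tables \ref{tab:Ric} and~\ref{tab:Cur} hold after deleting
  the column~$\Cc4$ and the ticks marked~$\dagger$.  Each row remains valid
  when $\xi_1,\xi_2$ are replaced by $\xi_1^+,\xi_2^+$, or by
  $\xi_1^-,\xi_2^-$.  The products $\xi_1^+\odot\xi_1^-$ and
  $\xi_1^\pm\odot\xi_2^\mp$ contribute nowhere.  The product
  $\xi_2^+\odot\xi_2^-$ contributes exactly to $\Kc2$, $\Kc{-2}$ and the
  $[\lambda^{1,1}_0]$-component of~$\Ric^*$.
\end{theorem}

\begin{proof}
  Outside the column~$\Cc4$, the previous proof needs an index greater
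  than~$3$ only for the first four sums in the right half of the last display.
  For $n=3$ these are
  \begin{equation*}
    0,\qquad -2\alpha_{123}(\bar\gamma_{113}+\bar\gamma_{223}),\qquad
    \gamma_{312}(\gamma_{212}+\gamma_{313}),\qquad 0.
  \end{equation*}
  All vanish, since $\gamma$ is trace-free.  This gives the daggers.

  Outside the Hermitian columns, the terms involving $A$ or~$DA$ are complex
  linear in it.  As $\Wc i^\pm$ is a real form of~$\Wc i$, restricting to it
  changes no tick.  The trace $h_{\bar rr}$ involves $A$ only through
  $|\alpha|^2$ and $|\beta|^2$, so it has no mixed terms.  By
  Lemma~\ref{lem:complex}, the part of $h_{\bar ac}$ that is quadratic in~$A$
  is, modulo multiples of the identity, the $(c,a)$-entry of
  \begin{equation*}
    (4p-q)(xH-iyK)+(2p+q)(H^2-K^2)+(q-2p)[H,K].
  \end{equation*}
  For our four pairs $(p,q)$, the only coefficient that vanishes is $q-2p$ at
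  $(1,2)$, which is the case of~$\Ric$.
\end{proof}

\begin{remark}
  Theorem~\ref{thm:six} agrees with \cite[Tables 5.1 and~5.2]{MS} except in two
  places.  Those tables tick $\xi_2^+\odot\xi_2^-$ for the
  $[\lambda^{1,1}_0]$-component of~$\Ric$, and $\xi_3\otimes\xi_3$ for~$\Cc7$.
  Both terms are identically zero by the proof above.
\end{remark}

\end{document}
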